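# Equitable partitions of digraphs and multigraphs into forests and degenerate subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow, DeBiasio, Kierstead and Molla proved that every digraph of maximum total degree at most $2k-1$ has an equitable $k$-colouring with no monochromatic directed cycle. We show that the same hypothesis gives an equitable $k$-colouring with no monochromatic cycle of any orientation. This proves their conjecture on multigraphs.

We deduce this from a Hajnal–Szemerédi theorem for arbitrary degeneracy. That theorem also shows that every simple graph of maximum degree less than $k(d+1)$ has an equitable partition into $k$ induced $d$-degenerate subgraphs, as conjectured by Zhang and Zhang. The degree bounds are sharp, there is no assumption on the number of vertices, and the colourings can be found in polynomial time.

## 1. Introduction

Multigraphs are finite and loopless. Degrees count edges with multiplicity, and two parallel edges form a cycle. Digraphs have no loops or parallel arcs, but may have 2-cycles. For a digraph $D$, write $\Delta(D)$ and $\delta(D)$ for the maximum and minimum of $d^+(v)+d^-(v)$.

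An *equitable $k$-colouring* is a partition of the vertex set into $k$ classes, possibly empty, whose sizes differ by at most one. We do not require it to be proper. A multigraph is *$d$-degenerate* if each nonempty submultigraph has a vertex of degree at most $d$. Thus 0-degenerate means edgeless, and 1-degenerate means a forest.

### Previous results

Hajnal and Szemerédi [7] proved that every graph with $\Delta\le k-1$ has a proper equitable $k$-colouring. The main theorem of [2] extends this to digraphs.

**Theorem A** (Czygrinow, DeBiasio, Kierstead and Molla [2]). *Every digraph $D$ with $\Delta(D)\le 2k-1$ has an equitable $k$-colouring in which no class contains a directed cycle.*

They proposed the following strengthening, stated there for multiplicities at most two.

**Conjecture B** ([2, Conjecture 11]). *Every multigraph with $\Delta\le 2k-1$ has an equitable $k$-colouring in which every class induces a forest.*

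To our knowledge, the best results since then are these.

* Chang, DeBiasio, Kierstead, Wei and Yan [1] obtained the conclusion of Theorem A when $\min\{d^+(v),d^-(v)\}\le k-1$ for all $v$, and also under Ore-type conditions. They use feedback arc sets to reduce the problem to proper colouring. This excludes only directed cycles.
* Czygrinow, DeBiasio, Molla and Treglown [3] proved a tiling theorem for multigraphs under the degree condition of Conjecture B, when the class size $s\ge4$ is fixed and $k$ is sufficiently large. They used it to find tiles containing every $s$-vertex tournament. The case $s=3$ of Conjecture B was already known; see [2].
* For *simple* graphs, Conjecture B is the equitable vertex arboricity conjecture of Wu, Zhang and Li [11]. After progress for large graphs by Gao, Lo and Shan [5], it was recently proved by Niu and Zhang [10] and by Gao and Shan [6]. These theorems do not allow double edges, which are needed to recover Theorem A or the Hajnal–Szemerédi theorem.

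For simple graphs, Zhang and Zhang made a more general conjecture. Its cases $d=0$ and $d=1$ are the theorems of [7] and [6, 10].

**Conjecture C** (the non-list part of the conjecture in [12]). *Every simple graph with $\Delta\le k(d+1)-1$ has an equitable $k$-colouring in which every class induces a $d$-degenerate graph.*

### New results

We prove Conjectures B and C as cases of one theorem. Call a multigraph *$t$-harmonic* if every nonzero edge multiplicity divides $t$ and, of any two nonzero multiplicities at a common vertex, one divides the other. For example:

* every simple graph is $t$-harmonic for every $t$;
* every multigraph with multiplicities at most two is $t$-harmonic for every even $t$.

**Theorem 1.** *Let $k$ and $t$ be positive integers, and let $G$ be a $t$-harmonic multigraph with $\Delta(G)\le kt-1$. Then $G$ has an equitable $k$-colouring in which every class induces a $(t-1)$-degenerate multigraph. Such a colouring can be found in time polynomial in $k$, $t$ and $|V(G)|$.*

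The bound is sharp for all $k$ and $t$: the graph $K_{kt+1}$ has maximum degree $kt$, and its $(t-1)$-degenerate induced subgraphs have at most $t$ vertices.

**Corollary 2.** *Conjectures B and C are true.*

For digraphs we obtain the following improvement of Theorem A.

**Corollary 3.** *Let $D$ be a digraph and let $k,r,s$ be positive integers.*

1. *If $\Delta(D)\le 2k-1$, then $D$ has an equitable $k$-colouring in which every class induces an oriented forest.*
2. *More generally, if $\Delta(D)\le 2kr-1$, then $D$ has an equitable $k$-colouring in which every nonempty monochromatic subdigraph has a vertex of total degree at most $2r-1$.*
3. *If $D$ has $n=sk$ vertices and $\delta(D)\ge 2(1-1/s)n-1$, then $V(D)$ can be partitioned into $k$ sets of size $s$, in each of which the missing arcs form an oriented forest.*

Under the hypothesis of part 3, the result of [2] gives a transitive tournament in each set, which accounts for half of the $s(s-1)$ possible arcs. Our sets still contain transitive tournaments, and each misses at most $s-1$ arcs.

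Theorem 1 also gives a common generalisation of Conjecture C and the $\min\{d^+,d^-\}$ theorem of [1].

**Corollary 4.** *Let $D$ be a digraph and $G$ a simple graph on the same vertex set. Suppose that*
$$t\min\{d_D^+(v),d_D^-(v)\}+d_G(v)\le kt-1\qquad\text{for every vertex }v.$$
*Then there is an equitable $k$-colouring in which every class is acyclic in $D$ and $(t-1)$-degenerate in $G$.*

### Method

We first use Lovász's partition argument [9] to split the vertices into two parts, each satisfying the degree hypothesis for about half of the colours. One part has at most its share of the vertices. We colour it by induction and enlarge its classes to full size. The remaining vertices all lie in the other part, so induction applies to them too. The main new step is the enlargement, Lemma 5. It has a short proof because it involves only about half of the colours.

The idea of starting from an extremal bipartition was prompted by DeBiasio's recent proof of the Hajnal–Szemerédi theorem [4]. That proof uses a different potential and one class shared between the two parts. In Lemma 5, accessible classes and the weighted count follow Kierstead and Kostochka [8]. Vital edges and the rounding step generalise a parity argument from [2]. Minimising the number of edges inside classes follows [5, 6].

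## 2. Notation

Fix positive integers $t$ and $m$, where $m$ will be the class size. In a multigraph $G$, let $w(u,v)$ be the number of edges joining $u$ and $v$, with $w(v,v)=0$. Put $w(v,S)=\sum_{u\in S}w(v,u)$, and let $e(S)$ be the number of edges of $G[S]$. We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$. Induced submultigraphs of a $t$-harmonic multigraph are $t$-harmonic.

A vertex set $S$ is *good* if $G[S]$ is $(t-1)$-degenerate. Equivalently, every nonempty $S'\subseteq S$ contains a vertex $v$ with $w(v,S')<t$. We use two immediate facts throughout:

* every subset of a good set is good;
* if $S$ is good and $w(v,S)<t$, then $S+v$ is good.

An *$a$-packing* is an indexed family of $a$ pairwise disjoint good sets, called *classes*, each of size at most $m$. Empty classes are allowed. A class is *small* if it has fewer than $m$ vertices, and a packing is *full* if it has no small class. A packing *covers* a set $X$ if $X$ is contained in the union of its classes.

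Given a packing, a vertex $x$ in a class $W$ is *movable to* a class $Z\ne W$ if $w(x,Z)<t$. It is *movable* if it is movable to some class. The *move digraph* has the classes as its vertices, with an arc $WZ$ whenever some vertex of $W$ is movable to $Z$. Paths in it are directed, repeat no class, and may have length zero.

Let $Z_0\dots Z_p$ be such a path. Let $v$ be a vertex outside these classes such that $Z_0+v$ is good. To *push $v$ along the path*, put $z_{-1}=v$, choose $z_i\in Z_i$ movable to $Z_{i+1}$ for $0\le i<p$, and make the replacements
$$Z_i\mapsto Z_i+z_{i-1}-z_i\quad(0\le i<p),\qquad Z_p\mapsto Z_p+z_{p-1}.$$
All the new sets are good. The last class keeps all its vertices and gains one, and the other classes keep their sizes.

## 3. The extension lemma

**Lemma 5.** *Let $a,b$ be positive integers with $a\le b+1$. Let $G$ be a $t$-harmonic multigraph on $(a+b)m$ vertices with $\Delta(G)<t(a+b)$. If a set $X$ is covered by an $a$-packing, then it is covered by a full $a$-packing.*

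**Proof.** We use induction on $a$, for all $b$ and $G$ simultaneously. Suppose that no full $a$-packing covers $X$. Among the $a$-packings covering $X$, choose $\mathcal A$ so that its union $A$ is as large as possible and, subject to this,
$$\Phi=\sum_{W\in\mathcal A}e(W)$$
is as small as possible. Let $H$ be the move digraph of $\mathcal A$, and put $B=V(G)\setminus A$. Since $\mathcal A$ has a small class,
$$|B|\ge bm+1. \tag{1}$$
By the maximality of $|A|$,
$$\text{no $a$-packing covers $A+y$, for any $y\in B$.} \tag{2}$$

**Step 1. Every class has a path in $H$ to a small class. Moreover, $W+y$ is not good for any $W\in\mathcal A$ and $y\in B$.**

Let $\mathcal A'$ be the family of classes that have a path to a small class. Let $A'$ be its union and put $a'=|\mathcal A'|\ge1$. If $W\in\mathcal A'$, $y\in B$ and $W+y$ is good, then pushing $y$ along a path from $W$ to a small class contradicts (2). So it suffices to prove $a'=a$. This is automatic when $a=1$.

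Suppose that $a'<a$. Every vertex $v\notin A'$ satisfies $w(v,W)\ge t$ for every $W\in\mathcal A'$. For $v\in B$ this follows from the previous paragraph. For $v\in A\setminus A'$ it holds because the class of $v$ has no arc to $W$.

By induction with parameters $(a',a+b-a')$, there is a full $a'$-packing whose union $F$ contains $A'$. Every vertex outside $F$ sends at least $ta'$ edges to $F$. Hence $G-F$ has $(a-a'+b)m$ vertices and maximum degree less than $t(a-a'+b)$.

The sets $W\setminus F$, for $W\in\mathcal A\setminus\mathcal A'$, form an $(a-a')$-packing of $G-F$. By induction with parameters $(a-a',b)$, some full $(a-a')$-packing of $G-F$ covers $A\setminus F$. Together, the two full packings form a full $a$-packing covering $A$, a contradiction.

**Step 2. The structure forced by a possible swap.**

A *swap* is a triple $(x,y,Z)$ such that

* $x$ lies in a class $U$ and is movable to the class $Z$;
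* $y\in B$ and $U-x+y$ is good.

Its *range* is the family $\mathcal R$ of classes reachable from $Z$ in $H-U$. Thus $Z\in\mathcal R$, $U\notin\mathcal R$, and every arc leaving $\mathcal R$ ends at $U$. We claim that every swap has three properties.

(i) No class in $\mathcal R$ is small.

(ii) There is a path from $U$ to a small class that avoids $\mathcal R$.

(iii) Every vertex $z$ in a class of $\mathcal R$ satisfies $w(z,U+y)\ge t$.

If (i) fails, replace $U$ by $U-x+y$ and push $x$ along a path in $H-U$ from $Z$ to a small class. This contradicts (2).

For (ii), Step 1 gives a path $P$ from $U$ to a small class. By (i), it ends outside $\mathcal R$. If it entered $\mathcal R$, it could leave only by returning to $U$, which is impossible. So $P$ avoids $\mathcal R$.

For (iii), suppose that $z\in Y\in\mathcal R$ and $w(z,U+y)<t$. Then
$$U'=U-x+y+z$$
is good. Consider the following operation: push $x$ along a path from $Z$ to $Y$ inside $\mathcal R$, remove $z$ from the last class, and replace $U$ by $U'$. It partitions $A+y$ into $a$ good sets. The only change in size is that $|U'|=|U|+1$. If $U$ is small, this contradicts (2).

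If $U$ is not small, write $P=UZ_1\dots Z_p$ with $p\ge1$, and choose $u\in U$ movable to $Z_1$. There are two cases.

* If $u\ne x$, perform the operation above, remove $u$ from $U'$, and push $u$ along $Z_1\dots Z_p$. This is possible because the operation does not change $Z_1,\dots,Z_p$.
* If $u=x$, start instead from the original packing. Replace $U$ by $U-x+y$ and push $x$ along $Z_1\dots Z_p$.

In both cases we obtain an $a$-packing covering $A+y$, contrary to (2). This proves (iii).

**Step 3. Passing to a family of classes in which no swap starts.**

We define a nonempty family $\mathcal R\subseteq\mathcal A$ and a set $B_0\subseteq B$.

* *Case I: there is no swap.* Put $\mathcal R=\mathcal A$ and $B_0=B$.
* *Case II: there is a swap.* Choose a swap $(x_0,y_0,Z_0)$ whose range $\mathcal R$ has as few classes as possible. Let $U$ be the class of $x_0$, and put $B_0=B-y_0$.

Let $\rho=|\mathcal R|$, and let $R$ be the union of the classes in $\mathcal R$. In Case II we have $\rho\le a-1$. We claim that in both cases
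$$w(z,R\cup B_0)<t(\rho+b)\qquad\text{for every }z\in R, \tag{3}$$
and
$$\text{if $x\in W\in\mathcal R$ is movable and $y\in B$, then $W-x+y$ is not good.} \tag{4}$$
In (4), "movable" allows any other class of $\mathcal A$ as the target.

Both statements are immediate in Case I, so consider Case II. A vertex $z\in R$ is not movable to any of the $a-\rho-1$ classes outside $\mathcal R\cup\{U\}$, so it sends at least $t$ edges to each of them. By (iii), it also sends at least $t$ edges to $U+y_0$. These $a-\rho$ sets are disjoint from one another and from $R\cup B_0$. Since $d(z)<t(a+b)$, this proves (3).

If (4) fails, there is a swap $(x,y,Z)$ with $x\in W\in\mathcal R$. Let $\mathcal R'$ be its range. By (ii) for the chosen swap, $U$ has a path to a small class that avoids $W$. By (i) for $(x,y,Z)$, it follows that $U\notin\mathcal R'$.

Every arc leaving $\mathcal R$ ends at $U$. Therefore $Z\in\mathcal R$, and no path from $Z$ in $H-W$ leaves $\mathcal R$. Thus $\mathcal R'\subseteq\mathcal R\setminus\{W\}$, contrary to the minimality of $\mathcal R$. This proves (4).

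**Step 4. There is a class $W\in\mathcal R$ such that**
$$w(x,Z)\ge\min\{t,\,w(x,W)\}\qquad\text{for all }x\in W,\ Z\in\mathcal R. \tag{5}$$

Otherwise, every $W\in\mathcal R$ has a vertex $x$ that violates (5) for some $Z\in\mathcal R$, and necessarily $Z\ne W$. Following these choices gives distinct classes $W_1,\dots,W_p$, with $p\ge2$, and vertices $x_i\in W_i$ such that
$$w(x_i,W_{i+1})<\min\{t,\,w(x_i,W_i)\},$$
where indices are taken modulo $p$.

Replace each $W_{i+1}$ by $W_{i+1}-x_{i+1}+x_i$. The new classes are good, and their sizes and union are unchanged. The change in $\Phi$ is at most
$$\sum_{i=1}^p\bigl(w(x_i,W_{i+1})-w(x_i,W_i)\bigr)<0,$$
contrary to the choice of $\mathcal A$.

**Step 5. Counting.**

Fix $W$ as in Step 4. Call a pair $xy$, with $x\in W$ and $y\in B_0$, *vital* if
$$w(x,y)>0\qquad\text{and}\qquad w(x,W)+w(x,y)\ge t.$$
For $v\in W\cup B_0$, let $\nu(v)$ be the sum of the multiplicities of the vital pairs containing $v$.

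Suppose that $y\in B_0$, $W'\subseteq W$, and $W'+y$ is not good. Then some nonempty $S\subseteq W'+y$ induces a multigraph of minimum degree at least $t$. Since $W$ is good, $y\in S$. Every neighbour $x$ of $y$ in $S$ satisfies
$$t\le w(x,S)\le w(x,W)+w(x,y),$$
so $xy$ is vital. Hence the vital pairs between $y$ and $W'$ have total multiplicity at least $t$.

Apply this with $W'=W$, using Step 1, and with $W'=W-x$, using (4). We obtain
$$\nu(y)\ge t\qquad\text{for every }y\in B_0, \tag{6}$$
$$\nu(y)\ge t+w(x,y)\qquad\text{if $xy$ is vital and $x$ is movable.} \tag{7}$$

For $x\in W$, define the charge
$$c(x)=\sum_{y:\ xy\text{ vital}}\frac{w(x,y)}{\nu(y)}.$$
Each $y\in B_0$ contributes a total of one, so
$$\sum_{x\in W}c(x)=|B_0|. \tag{8}$$

We claim that *$c(x)\le b$ for every $x\in W$, with strict inequality if we are in Case II and $x$ is movable.*

If $x$ lies in no vital pair, then $c(x)=0<b$. Otherwise, let $\varepsilon$ be the least multiplicity of a vital pair containing $x$. Let $q$ be the number of classes of $\mathcal R\setminus\{W\}$ to which $x$ is movable. Then
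$$q\le\rho-1\le a-1\le b,\qquad\text{and $q<b$ in Case II.} \tag{9}$$

By the definition of a vital pair, $w(x,W)\ge t-\varepsilon$. By (5), $x$ sends at least $t-\varepsilon$ edges to each of the $q$ classes just counted. It sends at least $t$ edges to each of the remaining $\rho-q-1$ classes of $\mathcal R$. Thus $w(x,R)\ge t\rho-(q+1)\varepsilon$, and (3) gives
$$\nu(x)\le w(x,B_0)<tb+(q+1)\varepsilon.$$
Since $G$ is $t$-harmonic, $\varepsilon$ divides both $t$ and $\nu(x)$. Therefore
$$\nu(x)\le tb+q\varepsilon. \tag{10}$$

If $x$ is not movable, then $q=0$, and (6) and (10) give $c(x)\le\nu(x)/t\le b$. If $x$ is movable, then (7), (10) and (9) give
$$c(x)\le\frac{\nu(x)}{t+\varepsilon}\le\frac{tb+q\varepsilon}{t+\varepsilon}\le b,$$
and the last inequality is strict in Case II. This proves the claim.

In Case I, (8) now gives $|B|\le b|W|\le bm$, contrary to (1).

In Case II, $W$ is not small, by (i). By Step 1 it therefore contains a movable vertex. Hence (8) gives $|B|-1=|B_0|<bm$, again contrary to (1). ∎

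## 4. Proof of Theorem 1

We first prove the following statement for every $m\ge1$, by induction on $k$.

> $(\ast)$ If $G$ is $t$-harmonic, $\Delta(G)<kt$ and $|V(G)|\le km$, then some $k$-packing covers $V(G)$.

If $k=1$, then $V(G)$ is good. Let $k\ge2$. By adding isolated vertices, we may assume that $|V(G)|=km$. Put $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$. Following Lovász [9], choose a partition $V(G)=X_1\cup X_2$, with empty parts allowed, that minimises
$$k_2\,e(X_1)+k_1\,e(X_2).$$
Moving a vertex $v\in X_i$ to the other part does not decrease this quantity, so $k_{3-i}\,w(v,X_i)\le k_i\,w(v,X_{3-i})$. Hence $k\,w(v,X_i)\le k_i\,d(v)<k_ikt$, that is,
$$\Delta(G[X_i])<k_it\qquad(i=1,2). \tag{11}$$

Choose $i$ with $|X_i|\le k_im$, and put $a=k_i$ and $b=k_{3-i}$. Then $1\le a,b<k$ and $a\le b+1$. By (11) and induction, $X_i$ is covered by an $a$-packing. By Lemma 5, it is covered by a full $a$-packing.

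The $bm$ vertices outside this full packing all lie in $X_{3-i}$. By (11) and induction, they can be partitioned into $b$ good sets of size $m$. This proves $(\ast)$.

Now let $G$ be as in Theorem 1. We may assume that it has at least one vertex. Write $|V(G)|=km-p$ with $0\le p<k$. Add $p$ new vertices, every two joined by $t$ parallel edges, with no edges to $G$. The resulting multigraph is $t$-harmonic and has maximum degree less than $kt$.

By $(\ast)$, it has a partition into $k$ good sets of size $m$. No good set contains two vertices joined by $t$ edges. Deleting the new vertices therefore leaves classes of size $m$ or $m-1$, as required.

**Running time.** Let $N$ and $E$ be the numbers of vertices and edges after padding, so $E\le Nkt/2$.

The proof of Lemma 5 uses the extremal choice of $\mathcal A$ only through explicit operations. For any packing that is not full, it shows that at least one of the following is possible:

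* add a vertex to $A$, as in Steps 1 and 2;
* decrease $\Phi$ without changing $A$, as in Step 4;
* finish with two recursive calls, with parameters $a'$ and $a-a'$, as in Step 1.

Goodness can be tested by repeatedly deleting vertices of degree less than $t$. So an applicable operation can be found in polynomial time, by examining all swaps and searching for paths. Since $0\le\Phi\le E$, each call performs at most $(N+1)(E+1)$ operations. There are at most $2a-1$ calls in total.

Inequality (11) requires only a partition that cannot be improved by moving one vertex. Such a partition is reached after at most $kE$ improving moves. Finally, the proof of $(\ast)$ makes two recursive calls whose numbers of colours sum to $k$, so it makes at most $2k-1$ calls in total. The whole procedure runs in polynomial time. ∎

## 5. Proofs of the corollaries

**Corollary 2.** Conjecture C is Theorem 1 for simple graphs with $t=d+1$.

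For Conjecture B, reduce every multiplicity greater than two to two. This increases no degree and does not change which vertex sets induce forests. The resulting multigraph is 2-harmonic, so Theorem 1 applies with $t=2$. ∎

**Corollary 3.** Forgetting the orientations of $D$ gives a multigraph with multiplicities at most two, which is $2r$-harmonic. Theorem 1 with $t=2r$ gives part 2, and part 1 is the case $r=1$.

For part 3, the complement of $D$ has maximum total degree at most
$$2(n-1)-\bigl(2(1-1/s)n-1\bigr)=2k-1.$$
Apply part 1 to the complement. ∎

**Corollary 4.** We use the feedback arc set argument from [1]. Let $F$ be a smallest set of arcs meeting every directed cycle of $D$. If the arcs of $F$ at a vertex $v$ are replaced by all arcs leaving $v$, or by all arcs entering $v$, the resulting set still meets every directed cycle. Hence at most $\min\{d_D^+(v),d_D^-(v)\}$ arcs of $F$ are incident with $v$.

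Form a multigraph $M$ by giving multiplicity $t$ to each pair joined by an arc of $F$, and multiplicity one to every other edge of $G$. Then $M$ is $t$-harmonic and $\Delta(M)\le kt-1$. Apply Theorem 1 to $M$. Each class is $(t-1)$-degenerate in $G$. No class contains both ends of an arc of $F$, so each class is acyclic in $D$. ∎

## 6. Remarks

The condition on multiplicities is used only to obtain (10). For $t\le2$ it is no restriction, since multiplicities can be truncated at $t$. We do not know whether Theorem 1 holds for all multigraphs when $t\ge3$. Our results do not address Ore-type degree conditions or the list version of Conjecture C.

## References

1. Y. Chang, L. DeBiasio, H. A. Kierstead, S. Wei and J. Yan, *The Hajnal–Szemerédi theorem in digraphs revisited*, arXiv:2608.12207 (2026).
2. A. Czygrinow, L. DeBiasio, H. A. Kierstead and T. Molla, *An extension of the Hajnal–Szemerédi theorem to directed graphs*, Combin. Probab. Comput. 24 (2015); arXiv:1307.4803. Numbering refers to the arXiv version.
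3. A. Czygrinow, L. DeBiasio, T. Molla and A. Treglown, *Tiling directed graphs with tournaments*, Forum Math. Sigma 6 (2018); arXiv:1603.08198.
4. L. DeBiasio, *A shortcut to the Hajnal–Szemerédi theorem*, arXiv:2612.15724 (2026).
5. Y. Gao, A. Lo and S. Shan, *Equitable tree colouring of graphs*, arXiv:2604.13606 (2026).
6. Y. Gao and S. Shan, *Equitable tree coloring of graphs II*, arXiv:2612.01948 (2026).
7. A. Hajnal and E. Szemerédi, *Proof of a conjecture of P. Erdős*, in Combinatorial Theory and Its Applications II, North-Holland, 1970, 601–623.
8. H. A. Kierstead and A. V. Kostochka, *A short proof of the Hajnal–Szemerédi theorem on equitable colouring*, Combin. Probab. Comput. 17 (2008), 265–270.
9. L. Lovász, *On decomposition of graphs*, Studia Sci. Math. Hungar. 1 (1966), 237–238.
10. B. Niu and X. Zhang, *A proof of the equitable vertex arboricity conjecture*, arXiv:2611.40441 (2026).
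11. J.-L. Wu, X. Zhang and H. Li, *Equitable vertex arboricity of graphs*, Discrete Math. 313 (2013), 2696–2701.
12. H. Zhang and X. Zhang, *Theoretical aspects of equitable partition of networks into sparse modules*, Theoret. Comput. Sci. 871 (2021).
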